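\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}[pro]{Theorem}
\newtheorem{lema}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[pro]{Definition}
\newtheorem{rema}[pro]{Remark}
\newtheorem{ex}[pro]{Example}
\numberwithin{equation}{section}

\newcommand{\w}{\wedge}
\newcommand{\del}{\partial}
\newcommand{\bdel}{\bar\partial}
\newcommand{\ip}{\,\lrcorner\,}
\newcommand{\X}{\mathbb{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hid}{\widehat{id}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Conformal Killing forms on K\"ahler manifolds]{A short proof of the
classification of conformal Killing forms on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nagy and Semmelmann on primitive
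conformal Killing forms of type $(1,m-1)$ on K\"ahler manifolds of complex
dimension $m\ge3$, and of its consequence for compact manifolds. Such a form
amounts to a holomorphic symmetric tensor with values in the canonical bundle.
Unless the metric is Ricci flat, the Bianchi identity forces this tensor to
have rank one, and the Calabi Ansatz follows by direct integration. An example
shows that the compact statement fails for orbifolds.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(M^{2m},g,J)$ is a connected K\"ahler manifold with K\"ahler form
$\omega$, and $m\ge3$. We consider pairs $(\varphi,\tau)$, where $\varphi$ is a
primitive form of type $(1,m-1)$ and $\tau$ is a form of type $(0,m-1)$, such
that
\begin{equation}\label{special}
\nabla_X\varphi=X^{1,0}\w\tau+\tfrac i2\,\omega\w(X\ip\tau)
\end{equation}
for every tangent vector $X$. Nagy and Semmelmann \cite{NS} determined the
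solutions with $\bdel\tau\not\equiv0$, without any completeness assumption. We
prove their theorem by an elementary tensor calculation.

\subsection{Motivation}
Conformal Killing forms are the analogues in higher degree of conformal vector
fields; see \cite{S}. On compact K\"ahler manifolds they were studied by
Moroianu and Semmelmann \cite{MS}. In degrees $2,\dots,2m-2$, and modulo
parallel forms, they all come from the Hamiltonian $2$-forms of \cite{ACG},
with one possible exception. This consists of the special $m$-forms, which are
the real parts of solutions of \eqref{special}. Their existence was left open
in \cite{MS}, and is the subject of \cite{NS}.

The proof in \cite{NS} starts from Weitzenb\"ock formulas and shows that $\tau$
is a Hermitian Killing form. It splits $\varphi$ and $\del\tau$ into three
components each and eliminates two of them. The metric is then identified
through the classification of complex homothetic foliations \cite{CN}, and
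$\tau$ through a separate study of Hermitian Killing forms on line bundles. We
know of no other proof. All our comparisons refer to the preprint of March
2020; we have not seen the journal version.

\subsection{Main results}
The first statement is \cite[Theorem 1.1]{NS}. The terms used in (ii) are
defined in section \ref{calabi}.

\begin{teo}\label{main1}
Let $(\varphi,\tau)$ solve \eqref{special} on a connected K\"ahler manifold
$(M^{2m},g,J)$, $m\ge3$, and suppose that $\bdel\tau\not\equiv0$.
\begin{itemize}
\item[(i)] If $g$ is Einstein, then it is Ricci flat. There are a vector field
$V_M$ with $\nabla V_M=1_{TM}$, a parallel $(0,m)$-form $\Psi_M\neq0$ and a
parallel form $\varphi_0$ such that
\[
\varphi=\tfrac12V_M^{1,0}\w(V_M\ip\Psi_M)+\varphi_0,\qquad \tau=V_M\ip\Psi_M .
\]
\item[(ii)] If $g$ is not Einstein, there are real constants $C_1\ne0$ and $k$
with the following property. Near each point of a connected dense open set,
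$(g,J)$ is of Calabi type, with base satisfying $\Ric_N=k\,g_N$, moment map $z$
and momentum profile $\X(z)=z\bigl(C_1z^m+\frac{2k}m\bigr)$, and
\[
\varphi=\frac z{\X(z)}\,\del z\w\tau,\qquad\tau=z^m\,\hid .
\]
\end{itemize}
\end{teo}

In (i), multiplying the solution by a constant normalises $\Psi_M$. The factor
$\frac12$ is printed as $\frac14$ in the statement in \cite{NS}, but the
computation in section 4 of that paper also gives $\frac12$. The second
statement is \cite[Theorem 1.2]{NS}.

\begin{teo}\label{main2}
On a compact K\"ahler manifold $(M^{2m},g,J)$, $m\ge3$, every solution $\varphi$
of \eqref{special} is parallel, and so is every primitive conformal Killing
form of type $(1,m-1)$. Modulo parallel forms, the conformal Killing forms of
degree different from $1$ and $2m-1$ are the forms
\begin{equation}\label{ham}
\omega^{j-1}\w\Bigl(\psi-\tfrac1{2j}\langle\psi,\omega\rangle\,\omega\Bigr),
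\qquad \psi\ \text{a Hamiltonian $2$-form},\quad 1\le j\le m-1 .
\end{equation}
\end{teo}

\subsection{Outline of proofs}
By a standard algebraic identification, $\bar\varphi$ is a symmetric tensor
$S^{ab}$ with values in the canonical bundle. Equation \eqref{special} then
says that $S$ is holomorphic and that
$\nabla_cS^{ab}=\delta^a_cT^b+\delta^b_cT^a$. This has the shape of the
metrisability equation of projective geometry, and we prolong it as Eastwood
and Matveev \cite{EM} prolong that equation. We thereby recover in a few lines
two facts from \cite{NS}: the Hermitian Killing equation for $\tau$, and the
existence of a Ricci eigenvalue of complex multiplicity at least $m-1$.

The main simplification is Lemma \ref{key}. It says that the Kulkarni--Nomizu
product of $S$ with the antiholomorphic derivative of the Ricci tensor
vanishes. If $g$ is not Einstein, this forces $S$ to have rank one. Then
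$z=|S|$ has holomorphic gradient, and in coordinates that straighten this
gradient the metric and the solution take the stated form.

For compact $M$ we compare the rotation speeds of $J\grad z$ at the maximum and
at the minimum of $z$. This device comes from the work of Derdzinski and
Maschler \cite{DM} on special K\"ahler--Ricci potentials.

No result of \cite{NS} is used. Beyond textbook K\"ahler geometry we quote only
the reduction of \cite{MS}, and only to pass from \eqref{special} to general
conformal Killing forms in Theorem \ref{main2}.

\subsection{Further results}
Section \ref{examples} checks that the models in Theorem \ref{main1}(ii) are
solutions, and extends one of them to a weighted projective space. So Theorem
\ref{main2} is false for compact orbifolds. This bears on the maximum principle
argument in the preprint \cite{NS}; see Remark \ref{maxp}.

\section{Preliminaries}
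\subsection{Conformal Killing forms}
A $p$-form $\phi$ on an $n$-dimensional Riemannian manifold is \emph{conformal
Killing} if
$\nabla_X\phi=\frac1{p+1}X\ip d\phi-\frac1{n-p+1}X^\flat\w d^\star\phi$ for all
$X$. A real $(1,1)$-form $\psi$ on a K\"ahler manifold is \emph{Hamiltonian}
\cite{ACG} if
$2\nabla_X\psi=d\sigma\w(JX)^\flat-(J\grad\sigma)^\flat\w X^\flat$, where
$\sigma=\langle\psi,\omega\rangle$. In our notation the classification in
\cite{MS} reads as follows.

\begin{teo}[Moroianu--Semmelmann]\label{MSthm}
Let $(M^{2m},g,J)$ be a compact K\"ahler manifold, $m\geq3$, and let
$2\le p\le2m-2$. The space of real conformal Killing $p$-forms is spanned by
the parallel forms, the forms \eqref{ham} if $p=2j$, and the real parts of the
solutions $\varphi$ of \eqref{special} if $p=m$.
\end{teo}

\subsection{K\"ahler calculus}\label{kahler}
We put $\omega=g(J\cdot,\cdot)$ and $X^{1,0}=\frac12(X^\flat+i(JX)^\flat)$, and
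extend $g$ and $\flat$ complex linearly. Write $E=T^{1,0}M$ and
$K=\Lambda^{m,0}M$. For $Y\in E$ the form $Y^\flat$ has type $(0,1)$, and
$Y\ip\omega=iY^\flat$.

Indices refer to a local frame $e_a$ of $E$ with $g(e_a,\bar e_b)=\delta_{ab}$.
Repeated indices are summed, and conjugation exchanges upper and lower indices.
Norms of complex tensors are the Hermitian norms defined by this frame. We
write $\nabla_a$ and $\nabla^a$ for the covariant derivatives along $e_a$ and
$\bar e_a$; iterated derivatives are tensorial. Thus holomorphic tensors are
those killed by $\nabla^a$. For a real function $f$, the vector $\nabla^af$ is
the $(1,0)$-part of $\grad f$, and if it is holomorphic then $J\grad f$ is a
Killing field. For a section $Y$ of $E$,
\begin{equation}\label{pot}
\nabla_cY^a=\delta^a_c\quad\Longleftrightarrow\quad\omega=i\,\del(Y^\flat).
\end{equation}

We have $[\nabla_c,\nabla_d]=[\nabla^c,\nabla^d]=0$, while on sections $Y$ of
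$E$ and $\Omega$ of $K$
\begin{equation}\label{comm}
[\nabla_c,\nabla^d]Y^a=R^{da}_{ce}Y^e,\qquad
[\nabla_c,\nabla^d]\Omega=-\rho^d_c\,\Omega .
\end{equation}
Here $\rho^d_c=R^{da}_{ca}$ is the Ricci tensor, a Hermitian endomorphism of
$E$. By the Bianchi identities, $R^{da}_{ce}$ is symmetric in its upper indices
and in its lower indices, and $\nabla^fR^{da}_{ce}$ is symmetric in $f,d,a$.

Finally, let $Q\not\equiv0$ be a tensor with $\nabla^cQ=0$ or $\nabla_cQ=0$.
Then $Q$ or $\langle\cdot,Q\rangle$ is holomorphic, so the zeros of $Q$ form a
proper analytic subset of $M$. The complement of such a subset is connected and
dense.

\section{Special forms as symmetric tensors}
\subsection{The equation and its prolongation}
Identify $E\otimes E\otimes K$ with $\Lambda^{m-1,1}M$, and $E\otimes K$ with
$\Lambda^{m-1,0}M$, by the parallel isomorphisms
\begin{equation}\label{iso}
X\otimes Y\otimes\Omega\mapsto\tfrac12X^\flat\w(Y\ip\Omega),\qquad
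Y\otimes\Omega\mapsto Y\ip\Omega .
\end{equation}
Let $S$ and $T$ be the tensors corresponding to $\bar\varphi$ and $\bar\tau$.

\begin{lema}\label{dict}
The form $\varphi$ is primitive if and only if $S$ is symmetric. Equation
\eqref{special} is equivalent to
\begin{equation}\label{S}
\nabla^cS^{ab}=0,\qquad\nabla_cS^{ab}=\delta^a_cT^b+\delta^b_cT^a .
\end{equation}
\end{lema}
\begin{proof}
Let $X,Y\in E$ and $\Omega\in K$. Contracting $\omega\w\Omega=0$ with $Y$, and
then with $X$, gives
\begin{align*}
\omega\w(Y\ip\Omega)&=-iY^\flat\w\Omega,\\
\omega\w(X\ip Y\ip\Omega)&=iY^\flat\w(X\ip\Omega)-iX^\flat\w(Y\ip\Omega).
\end{align*}
By the first line, $\omega\w X^\flat\w(Y\ip\Omega)=-iX^\flat\w Y^\flat\w\Omega$.
An $m$-form is primitive exactly when its product with $\omega$ vanishes, so
the first claim follows. The conjugate of \eqref{special} says that, for
$X\in E$, we have $\nabla_{\bar X}\bar\varphi=0$ and
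\[
\nabla_X\bar\varphi=X^\flat\w\bar\tau-\tfrac i2\,\omega\w(X\ip\bar\tau).
\]
If $\bar\tau=Y\ip\Omega$, the second line turns the right-hand side into
$\frac12X^\flat\w(Y\ip\Omega)+\frac12Y^\flat\w(X\ip\Omega)$, which corresponds
to $(X\otimes Y+Y\otimes X)\otimes\Omega$.
\end{proof}

From now on $(S,T)$ is a solution of \eqref{S} with $S$ symmetric. We put
$B^{ab}=\nabla^aT^b$.

\begin{lema}\label{prol}
The section $\mu=\frac1m\nabla_aT^a$ of $K$ equals $\frac1m\del\bar\tau$, and
\begin{equation}\label{T}
\nabla_cT^a=\delta^a_c\,\mu,\qquad\nabla_c\mu=0,\qquad
\nabla_c(\mu S^{ab}-T^aT^b)=0 .
\end{equation}
The tensor $B$ is symmetric, and
\begin{gather}
\rho^d_cS^{ab}=\bigl(R^{da}_{ce}S^{eb}+\delta^b_cB^{da}\bigr)
+\bigl(R^{db}_{ce}S^{ea}+\delta^a_cB^{db}\bigr),\label{curv}\\
\nabla_cB^{ab}=\delta^b_c\nabla^a\mu+R^{ab}_{ce}T^e-\rho^a_cT^b,\qquad
\nabla_bB^{ab}=m\nabla^a\mu .\label{B}
\end{gather}
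\end{lema}
\begin{proof}
Since $[\nabla_c,\nabla_d]S=0$, the tensor
$\delta^a_c\nabla_dT^b+\delta^b_c\nabla_dT^a$ is symmetric in $c,d$. Its trace
over $a,c$ gives $(m+1)\nabla_dT^b=\nabla_dT^b+m\delta^b_d\mu$, the first
equation in \eqref{T}. This equation reads $\nabla_X\bar\tau=X\ip\mu$ for
$X\in E$, whence $\del\bar\tau=m\mu$. Next, $\delta^a_c\nabla_d\mu$ is
symmetric in $c,d$, so $(m-1)\nabla_c\mu=0$. The third equation in \eqref{T}
follows from the first two and \eqref{S}.

Computing $[\nabla_c,\nabla^d]S^{ab}$ from \eqref{comm} and from \eqref{S}
gives \eqref{curv}. In the trace of \eqref{curv} over $a,c$ the Ricci terms
cancel, leaving $(m+1)B^{db}=-R^{db}_{ce}S^{ce}$. So $B$ is symmetric.
Computing $[\nabla_c,\nabla^a]T^b$ gives the first equation in \eqref{B}, and
the second is its trace over $b,c$.
\end{proof}

\subsection{The Ricci tensor}\label{ricci}
Assume that $\bdel\tau\not\equiv0$, that is, $\mu\not\equiv0$. As
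$\nabla_c\mu=0$, the set where $\mu\ne0$ is dense. By \eqref{T}, $T$ cannot
vanish on a non-empty open subset of it. Hence
\[
M_0=\{\mu\ne0,\ T\neq0\}
\]
is open and dense. On $M_0$ the section $V=T/\mu$ of $E$ has no zeros and
satisfies $\nabla_cV^a=\delta^a_c$.

\begin{lema}\label{ric}
There are real functions $\lambda,\kappa$ on $M_0$ such that
\begin{equation}\label{rho}
\nabla^a\mu=-\lambda V^a\mu,\qquad
\rho^a_c=\lambda\delta^a_c+V^a\nabla_c\lambda,\qquad
\nabla^a\lambda=\kappa V^a .
\end{equation}
In particular, $g$ is Einstein if and only if $d\lambda\equiv0$.
\end{lema}
\begin{proof}
Put $U^a=\nabla^a\mu$. The part of \eqref{B} that is skew in $a,b$ says that
$U\w X=\rho(X)\w T$ for all $X\in E$. So $U\w X\w T=0$ for all $X$. As
$m\geq3$, this gives $U=-\lambda T$ for a complex function $\lambda$. By
\eqref{comm} and \eqref{T},
\[
\rho^a_c\,\mu=-\nabla_c\nabla^a\mu=\nabla_c(\lambda T^a)
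=(\lambda\delta^a_c+V^a\nabla_c\lambda)\,\mu .
\]
Thus $\lambda$ is an eigenvalue of the Hermitian endomorphism $\rho$, so it is
real. Then $V^a\nabla_c\lambda$ is Hermitian too, which means that
$\nabla_c\lambda=\kappa\bar V_c$ with $\kappa$ real.
\end{proof}

\section{The Einstein case}
\begin{proof}[Proof of Theorem \ref{main1}(i)]
On $M_0$ we have $\rho^a_c=\lambda\delta^a_c$ with $d\lambda=0$. The trace of
\eqref{curv} over $c,d$ is
\[
(m-2)\lambda S^{ab}=2B^{ab}.
\]
Apply $\nabla_b$ and use \eqref{S}, \eqref{B} and \eqref{rho}. This gives
$(m-2)(m+1)\lambda T^a=-2m\lambda T^a$, so $\lambda=0$. Therefore $\rho=0$,
$B=0$ and $\nabla\mu=0$ on $M_0$, and by density on $M$.

In particular $\mu$ has no zeros, so $V=T/\mu$ is defined on $M$, with
$\nabla_cV^a=\delta^a_c$ and $\nabla^cV^a=0$. The real field $V_M=V+\bar V$
thus satisfies $\nabla V_M=1_{TM}$, and $\tau=V_M\ip\Psi_M$ with
$\Psi_M=\bar\mu$. The tensor $S-V\otimes V\otimes\mu$ is holomorphic, and it is
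killed by $\nabla_c$ because of \eqref{T}. So it is parallel. By \eqref{iso}
this says that $\varphi-\frac12V_M^{1,0}\w\tau$ is parallel.
\end{proof}

\section{Classification of conformal Killing forms}
In sections \ref{rank}--\ref{calabi} we assume that $\mu\not\equiv0$ and that
$g$ is not Einstein.

\subsection{The integrability condition}\label{rank}
View $S$ as a $K$-valued symmetric bilinear form on $E^*$. For $X\in E$ let
$P_X$ be the bilinear form on $E^*$ with components
$P_X^{fd}=X^c\nabla^f\rho^d_c$. It is symmetric by the Bianchi identity.

\begin{lema}\label{key}
For all $X\in E$ and $\alpha,\beta\in E^*$,
\begin{equation}\label{KN}
P_X(\alpha,\alpha)S(\beta,\beta)+P_X(\beta,\beta)S(\alpha,\alpha)
=2P_X(\alpha,\beta)S(\alpha,\beta).
\end{equation}
\end{lema}
\begin{proof}
Apply $\nabla^f$ to \eqref{curv} and contract with $X^c$. As $S$ is
holomorphic,
\[
P_X^{fd}S^{ab}=F^{fda|b}+F^{fdb|a},\qquad\text{where}\quad
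F^{fda|b}=X^c(\nabla^fR^{da}_{ce})S^{eb}+X^b\nabla^f\nabla^dT^a .
\]
The tensor $F$ is symmetric in $f,d,a$. For the first summand this is the
Bianchi identity. For the second it holds because $[\nabla^f,\nabla^d]=0$ and
$B$ is symmetric. Hence both sides of \eqref{KN} equal
$2F(\alpha,\alpha,\beta\,|\,\beta)+2F(\alpha,\beta,\beta\,|\,\alpha)$.
\end{proof}

\begin{pro}\label{rankone}
We have $\mu S=T\otimes T$ on $M$.
\end{pro}
\begin{proof}
We work on the non-empty open subset of $M_0$ where $\kappa\neq0$. By
\eqref{rho},
\[
\nabla^f\rho^d_c=\kappa V^f\delta^d_c+\kappa\bar V_c\nabla^fV^d
+V^d\nabla^f\nabla_c\lambda .
\]
So if $X\perp V$ and $\alpha(V)=0$, then
$P_X(\beta,\alpha)=\kappa\,\beta(V)\,\alpha(X)$ for every $\beta$. This shows
that $P_X\ne0$ for every non-zero $X\perp V$. It also reduces \eqref{KN} to
\[
P_X(\beta,\beta)\,S(\alpha,\alpha)=2\kappa\,\alpha(X)\,\beta(V)\,S(\alpha,\beta).
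\]
Fix $\alpha\neq0$ with $\alpha(V)=0$. Since $m\ge3$, there is a non-zero
$X\perp V$ with $\alpha(X)=0$, and it gives $S(\alpha,\alpha)=0$. There is also
an $X\perp V$ with $\alpha(X)\ne0$, and it gives $\beta(V)S(\alpha,\beta)=0$
for all $\beta$. Hence $S(\alpha,\cdot)=0$, so $S$ is a multiple of
$V\otimes V$.

We can therefore write $Q:=\mu S-T\otimes T=V\otimes V\otimes\nu$ with $\nu$ a
section of $K^2$. By \eqref{T}, for $X\in E$,
\[
0=\nabla_XQ=(X\otimes V+V\otimes X)\otimes\nu+V\otimes V\otimes\nabla_X\nu .
\]
Taking $X$ independent of $V$ gives $\nu=0$. Thus $Q$ vanishes on an open set.
Since $\nabla_cQ=0$ on $M$, it vanishes identically.
\end{proof}

\subsection{The momentum profile}
By Proposition \ref{rankone} we have $M_0=\{\mu\ne0,\ S\neq0\}$. This is the
complement of a proper analytic subset, so it is connected. Define continuous
functions on $M$ by
\[
q=|\mu|,\qquad z=|S| .
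\]
On $M_0$ we have $S=V\otimes V\otimes\mu$ and $z=q|V|^2$, and we put $Z=qV$.

\begin{pro}\label{profile}
On $M_0$ the field $Z$ is holomorphic, $Z^a=\nabla^az$ and $|Z|^2=qz$. There
are real constants $C_1\neq0$ and $k$ such that
\begin{equation}\label{q}
q=\tfrac12C_1z^m+\tfrac km\qquad\text{on }M .
\end{equation}
On $M_0$ the eigenvalues of $\nabla_cZ^a$ are $q$, taken $m-1$ times, and
$(m+1)q-k$.
\end{pro}
\begin{proof}
By \eqref{rho}, the equation $\nabla^dS^{ab}=0$ reads
$V^b\nabla^dV^a+V^a\nabla^dV^b=\lambda V^dV^aV^b$. Together with
$\nabla^d\mu=-\lambda V^d\mu$ and $\nabla_d\mu=0$, this gives
\begin{equation}\label{dV}
\nabla^dV^a=\tfrac12\lambda V^dV^a,\qquad\nabla^dq=-\tfrac12\lambda qV^d .
\end{equation}
Hence $\nabla^dZ^a=0$. Since $\nabla^d\bar V_a=\delta^d_a$, we get
$\nabla^dz=\nabla^d(Z^a\bar V_a)=Z^d$. Also $|Z|^2=q^2|V|^2=qz$, and
$dq=-\frac12\lambda\,dz$.

Now compute $\nabla_a\nabla^dV^a$ in two ways. By \eqref{comm} and \eqref{rho}
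it equals $\rho^d_aV^a=(\lambda+\kappa|V|^2)V^d$. By \eqref{dV} it equals
$\frac12\bigl(\kappa|V|^2+(m+1)\lambda\bigr)V^d$. So
$\kappa|V|^2=(m-1)\lambda$, that is,
\[
z\,d\lambda=(m-1)\lambda\,dz .
\]
As $M_0$ is connected, $\lambda=-mC_1z^{m-1}$ for a constant $C_1$, which is
non-zero because $d\lambda\not\equiv0$. Integrating $dq=-\frac12\lambda\,dz$
gives \eqref{q} on $M_0$, and by continuity on $M$.

Finally, $\nabla_cZ^a=q\delta^a_c-\frac12\lambda qV^a\bar V_c$. Its eigenvalue
on $V^\perp$ is $q$, and its eigenvalue on $V$ is
$q-\frac12\lambda z=(m+1)q-k$.
\end{proof}

\subsection{Calabi-type metrics}\label{calabi}
We use the local form of the Calabi Ansatz \cite{C,HS}.

\begin{defi}\label{defcal}
Let $N\subset\C^{m-1}$ be a polydisc with a K\"ahler metric $g_N$ and K\"ahler
form $\omega_N=2i\del\bdel h$, where $h$ is real. Let $w$ be the coordinate on
$\C$ and put $u=\re w+h$. Let $z>0$ be a function of $u$ with $dz/du=\X(z)>0$.
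On an open subset of $\C\times N$, the K\"ahler form
\begin{equation}\label{ansatz}
\omega=2i\,\del(z\,\bdel u)=2i\,\X(z)\,\del u\w\bdel u+z\,\omega_N
\end{equation}
is said to be of \emph{Calabi type}, with base $N$, moment map $z$ and momentum
profile $\X$.
\end{defi}

Here $e^w$ is the fibre coordinate and $e^u$ the norm of a Hermitian line bundle
$L\to N$. The function $z$ generates the rotation of the fibres, and
$|\grad z|^2=\X(z)$.

If $\Theta_N$ is a holomorphic volume form on $N$, the Ricci form of $g_N$ is
$i\del\bdel\log|\Theta_N|_N^2$. So $\Ric_N=k\,g_N$ if and only if $\Theta_N$ can
be chosen with $e^{-2kh}|\Theta_N|_N^2$ constant. Such a $\Theta_N$ is unique up
to a constant factor, and we set
\[
\hid=e^{-k(w+2h)}\,\overline{\Theta}_N .
\]
For integral $k$, the form $\Theta_N$ defines a parallel isomorphism
$id:L^{-k}\to\Lambda^{0,m-1}N$, and the value of $\hid$ at a non-zero
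$\ell\in L$ is the pull-back of $id(\ell^{-k})$. Thus $\hid$ is the lift of $id$
considered in \cite[section 6.2]{NS}.

We also record two formulas that hold when $\X=2qz$ with $q$ given by
\eqref{q}. Let $\Theta$ be a function times a holomorphic volume form of $N$.
Then
\begin{equation}\label{two}
|dw\w\Theta|^2=\frac{|\Theta|_N^2}{q\,z^m},\qquad
\frac{z^m}q=c\,e^{2ku}\quad\text{for a constant }c>0 .
\end{equation}
The first follows from \eqref{ansatz}, since $dw\w\Theta=2\del u\w\Theta$ and
$|\del u|^2=1/(2\X)$. The second follows from
$d\log(z^m/q)=(2mq-mC_1z^m)\,du=2k\,du$.

\begin{proof}[Proof of Theorem \ref{main1}(ii)]
Put $\X=2qz$, which equals $z(C_1z^m+\frac{2k}m)$ by \eqref{q}. Near a point of
$M_0$ choose holomorphic coordinates $(w,x)$ on a polydisc in $\C\times\C^{m-1}$
with $Z=\del_w$, and a function $u$ of $z$ with $du=dz/\X$.

\emph{The metric.} We have $\del_wu=|Z|^2/\X=\frac12$. As $u$ is real,
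$u=\re w+h(x)$. Moreover $V^\flat=\bdel z/q=2z\,\bdel u$, so \eqref{pot} gives
\eqref{ansatz} with $\omega_N=2i\del\bdel h$. Restricting \eqref{ansatz} to
$\ker\del u$ shows that $\omega_N$ is positive.

\emph{The base.} By \eqref{rho} and \eqref{dV}, the $(m,0)$-form
$\Omega=\mu/q^2$ is holomorphic, and $|\Omega|=1/q$. Write $\Omega=dw\w\Theta$
with $\Theta=Z\ip\Omega$. By \eqref{two}, $|\Theta|_N^2=z^m/q=c\,e^{2ku}$. So the
holomorphic form $\Theta_N=c^{-1}e^{-kw}\Theta$ satisfies
$|\Theta_N|^2_N=c^{-1}e^{2kh}$. Its coefficient is holomorphic with modulus
independent of $w$, hence is itself independent of $w$. Thus $\Theta_N$ is a
holomorphic volume form on $N$, and $\Ric_N=k\,g_N$.

\emph{The forms.} We have
$\bar\tau=V\ip\mu=q\,\Theta=z^me^{kw-2ku}\,\Theta_N$, and conjugating gives
$\tau=z^m\hid$. By \eqref{iso},
$\bar\varphi=\frac12V^\flat\w\bar\tau=z\,\bdel u\w\bar\tau$. Hence
$\varphi=\frac z{\X}\,\del z\w\tau$.
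\end{proof}

\subsection{Global classification}
\begin{proof}[Proof of Theorem \ref{main2}]
Let $M$ be compact and let $(S,T)$ solve \eqref{S}. We show that $T=0$.

Suppose first that $\nabla\mu=0$. This covers the case $\mu\equiv0$ and, by the
proof of Theorem \ref{main1}(i), the Einstein case. Then $\nabla_aB^{ab}=0$ by
\eqref{B} and the symmetry of $B$. Integrating by parts,
\[
\int_M|B|^2=-\int_M(\nabla_aB^{ab})\,\bar T_b=0,\qquad
(m+1)\int_M|T|^2=\int_M(\nabla_aS^{ab})\,\bar T_b
=-\int_M\langle S,B\rangle=0 .
\]

Otherwise $\mu\not\equiv0$ and $g$ is not Einstein, and we derive a
contradiction from Proposition \ref{profile}. Let $x_+$ and $x_-$ be a maximum
and a minimum point of the non-constant function $z$. Near $x_+$ the function
$z=|S|$ is positive, hence smooth. The identity $|\grad z|^2=2qz$ extends there
by continuity, so $q(x_+)=0$. Since $C_1\neq0$, equation \eqref{q} gives
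$k\ne0$. Therefore $q$ and $z$ have no common zero. As $z=|S|$ is smooth where
$S\neq0$, and $z=|T|^2/|\mu|$ is smooth where $\mu\ne0$, the function $z$ is
smooth on $M$.

By density, $J\grad z$ is a Killing field on $M$, and the formulas for
$|\grad z|^2$ and for the eigenvalues of $H^a_c=\nabla_c\nabla^az$ hold
everywhere. By \eqref{q}, $q$ is an injective function of $z$, so
$q(x_-)\ne0$. Hence $z(x_-)=0$ and $q(x_-)=k/m$. The eigenvalues of $H$ are
therefore
\[
(0,\dots,0,-k)\ \text{ at }x_+,\qquad
\bigl(\tfrac km,\dots,\tfrac km\bigr)\ \text{ at }x_- .
\]
The flow $f_t$ of $J\grad z$ fixes $x_\pm$ and acts on $E_{x_\pm}$ as
$\exp(itH)$. The isometry $f_{2\pi/k}$ has trivial differential at $x_+$, so it
is the identity of $M$. But its differential at $x_-$ is multiplication by
$e^{2\pi i/m}\ne1$. This is a contradiction.

Thus every solution $\varphi$ of \eqref{special} is parallel. Theorem
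\ref{MSthm} now yields the list \eqref{ham}; conformal Killing forms of degree
$0$ or $2m$ are parallel by definition. The forms \eqref{ham} have type
$(j,j)$, and $(1,m-1)$ is not such a type when $m\ge3$. So a conformal Killing
form of type $(1,m-1)$ is a type component of a parallel form, and is parallel.
\end{proof}

\section{Examples on Calabi type manifolds}\label{examples}
The models in Theorem \ref{main1}(ii), also introduced in \cite{NS}, are easily
verified in our notation.

\begin{pro}\label{converse}
Let $\omega$ be of Calabi type, with $\Ric_N=k\,g_N$ and
$\X=z(C_1z^m+\frac{2k}m)$. Put $\Omega=e^{kw}\,dw\w\Theta_N$. Then
$S=\del_w\otimes\del_w\otimes\Omega$ solves \eqref{S}, with $T\neq0$.
\end{pro}
\begin{proof}
Clearly $S$ is holomorphic. Put $q=\X/(2z)$, $V=\del_w/q$ and $\mu=q^2\Omega$,
so that $S=V\otimes V\otimes\mu$. By \eqref{ansatz}, $V^\flat=2z\,\bdel u$, so
$\nabla_cV^a=\delta^a_c$ by \eqref{pot}. By \eqref{two}, $q|\Omega|$ is
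constant. Since $\Omega$ is holomorphic,
$\nabla_c\Omega=(\nabla_c\log|\Omega|^2)\,\Omega$, and hence $\nabla_c\mu=0$.
So \eqref{S} holds with $T=V\otimes\mu$.
\end{proof}

\begin{ex}\label{orb}
On $\C^m\setminus\{0\}$, with coordinates $y^1,\dots,y^m$, put $u=m\log|y|$ and
$z=(1+e^{-2u})^{-1/m}$. Where $y^1\ne0$ use the coordinates $e^w=(y^1)^m$ and
$x=(y^2,\dots,y^m)/y^1$, and proceed likewise in the other charts. Then
$h=\frac m2\log(1+|x|^2)$, so the base is $\C P^{m-1}$ with $k=1$, and
$\X=\frac2mz(1-z^m)$. Proposition \ref{converse} applies. Up to a constant
factor in $S$, it gives
\[
\omega=mi\,\del\Bigl((1+|y|^{2m})^{-1/m}\,\bdel|y|^2\Bigr),\qquad
S=y^a\del_{y^a}\otimes y^b\del_{y^b}\otimes dy^1\w\dots\w dy^m .
\]
Both are smooth at $y=0$, where $\omega$ is positive, and both are invariant
under the $m$-th roots of unity. Near infinity in $\C^m/\mathbb Z_m$ use the
coordinate $\zeta=e^{-w}$. Then $z=(1+|\zeta|^2e^{-2h})^{-1/m}$ and
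\[
\omega=\tfrac im\,z^{m+1}e^{-2h}\,(d\zeta-2\zeta\,\del h)\w
(d\bar\zeta-2\bar\zeta\,\bdel h)+z\,\omega_N ,
\]
while $S$ is a constant multiple of
$\del_\zeta\otimes\del_\zeta\otimes d\zeta\w dx^1\w\dots\w dx^{m-1}$. So the
metric and $S$ extend smoothly across $\zeta=0$. We obtain a non-parallel
solution of \eqref{special} on the compact K\"ahler orbifold
$\mathbb P(1,\dots,1,m)$, whose only singular point is $y=0$.
\end{ex}

\begin{rema}\label{maxp}
By Example \ref{orb}, no argument that is valid on compact orbifolds can prove
Theorem \ref{main2}. The preprint \cite{NS} concludes from the inequality
$\Delta p\le0$ at a maximum of a constant multiple $p$ of $z$. For the
Laplacian $\Delta=d^\star d$ used there, the inequality at a maximum is the
opposite one; in the example, $\Delta z=2$ where $z$ is maximal. The comparison
of rotation speeds replaces this step. It is where the smoothness of $M$ enters:
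on the orbifold, the rotation by $e^{2\pi i/m}$ at $x_-$ is trivial.
\end{rema}

\end{document}
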